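# A short proof of the CCR and GCR criteria for Steinberg algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, Steinberg and van Wyk characterized the second-countable ample groupoids whose algebras are CCR or GCR. We give a short proof using only matrices, Jacobson's density theorem and one application of Baire's theorem. The proof also characterizes both properties for ample groupoids that are not second countable.

## 1. Introduction

Following Kaplansky [K], a ring is **GCR** if each of its primitive quotients has a minimal left ideal. It is **CCR** if, in addition, each primitive quotient is simple.

Let $k$ be a field and $G$ an ample groupoid, not necessarily Hausdorff. Write $X$ for its unit space, $G_x$ for the isotropy group at $x\in X$, and $kG$ for its Steinberg algebra. The following are the two main theorems of Clark, Steinberg and van Wyk.

**Theorem A** ([CSW, Theorems 6.1 and 7.2]). *Let $G$ be second countable.*

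1. *$kG$ is GCR if and only if the orbit space $X/G$ is $T_0$ and every $kG_x$ is GCR.*
2. *$kG$ is CCR if and only if $X/G$ is $T_1$ and every $kG_x$ is CCR.*

*If the isotropy groups are virtually abelian, the conditions on $kG_x$ hold automatically.*

The last sentence is stated there for $k=\mathbb C$. We prove it for every field.

### Previous work

Theorem A is the algebraic analogue of results of Clark [C] and van Wyk [W1, W2] on groupoid $C^*$-algebras. To my knowledge, the proof in [CSW] is the only one in the literature. Recent work such as [BCGW, Proposition 3.9] still uses the theorem in its original form.

That proof relies on Steinberg's equivalence between $kG$-modules and $G$-sheaves [S2] and on his theory of induced modules [S1]. It also needs the hull-kernel topology and several permanence theorems for CCR and GCR rings.

### What is new

We deduce Theorem A from the following statement, which has no countability hypothesis. Orbits carry the subspace topology from $X$.

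**Theorem B.** *Let $G$ be any ample groupoid.*

1. *$kG$ is GCR if and only if every orbit is discrete and every $kG_x$ is GCR.*
2. *$kG$ is CCR if and only if every orbit is closed and discrete and every $kG_x$ is CCR.*

We represent $kG$ by matrices indexed by an orbit. Their column sums are locally constant, so a nonzero operator of finite rank forces the orbit to be discrete (Lemma 3). When all orbits are discrete, every simple module is a module of column vectors (Lemma 4). Both criteria then follow by comparing ranks. The steps of the original proof are replaced as follows.

| Used in [CSW] | Used here |
|---|---|
| Equivalence of modules and sheaves, and supports of simple sheaves (§5.3) | Compactness, applied to one vector |
| A continuous injection of $X/G$ into the primitive ideal space (2.3, 2.4, 7.1, 7.2) | A column sum |
| Exact sequence for restriction to a closed invariant set (§5.2) | Not needed |
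| Extension of simple modules from ideals, and permanence for ideals (2.10, 2.11) | Not needed |
| Morita equivalence and permanence for matrix rings (2.8, 2.9, 5.3) | Schur's lemma and a rank count |
| Clifford's theorem and a cardinality form of Schur's lemma (2.6, 4.1) | A count of generators |

Lemmas 1, 2, 5 and 6 are known. We prove them as well, so that apart from the definitions the argument depends only on Schur's lemma, the density theorem and Baire's theorem.

## 2. Preliminaries

### Rank

Rings need not be unital. A left $R$-module $V\ne0$ is *simple* if $Rv=V$ for all $v\neq0$. Then $D=\operatorname{End}_R(V)$ is a division ring, and the *rank* of $a\in R$ on $V$ is $\dim_D aV$. The density theorem [J] says that
$$R\cdot(v_1,\dots,v_n)=V^n\quad\text{whenever } v_1,\dots,v_n \text{ are independent over } D.$$
The following consequence is classical [J].

**Lemma 1.** *A ring is GCR if and only if, on each simple module, some element has finite nonzero rank. It is CCR if and only if, on each simple module, every element has finite rank.*

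*Proof.* It suffices to consider one primitive quotient $R$ with a faithful simple module $V$.

Suppose $a\ne0$ has finite rank, and let $av_1,\dots,av_n$ be a basis of $aV$. The map $b\mapsto(bv_1,\dots,bv_n)$ from $Ra$ to $V^n$ is injective by faithfulness and surjective by density. So $Ra\cong V^n$ contains a minimal left ideal. Density also gives an element fixing $aV$ pointwise, so $a\in Ra$. If $I\neq0$ is an ideal, then $IV=V$, and hence $a\in Ra=IRa\subseteq I$. Thus $R$ is simple if all its elements have finite rank.

Conversely, let $L$ be a minimal left ideal and $0\ne a\in L$. If $av,aw$ were independent, density would give $c$ with $cav=0\ne caw$. The left ideal $\{b\in L:bv=0\}$ would then contain $ca\ne0$ but not $a$, contradicting minimality. So $a$ has rank one. The elements of finite rank therefore form a nonzero ideal, which is all of $R$ if $R$ is simple. ∎

### Groupoids

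In an ample groupoid, $X$ is Hausdorff, the source and range maps $s,r\colon G\to X$ are local homeomorphisms, and the bisections form a base for the topology. Here a *bisection* is a compact open set on which $s$ and $r$ are injective. The letter $U$ always denotes a compact open subset of $X$.

The algebra $A=kG$ is the span of the indicator functions $1_B$ of bisections. Its product is convolution, for which $1_B1_C=1_{BC}$. Every $f\in A$ satisfies $f=1_Uf$ for some $U$: take the union of the ranges of the bisections in an expression for $f$.

A bisection $B$ induces a homeomorphism $s(B)\to r(B)$ between clopen sets. These maps preserve orbits and carry any point to any other point of its orbit. Hence **an orbit with an isolated point is discrete**.

## 3. Matrices on an orbit

Fix $x\in X$, with orbit $O$ and isotropy group $H=G_x$. Choose an arrow $t_y\colon x\to y$ for each $y\in O$. For $f\in A$, define an $O\times O$ matrix over $kH$ by
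$$\pi(f)_{zy}=\sum_{\gamma\colon y\to z}f(\gamma)\,t_z^{-1}\gamma t_y .$$
The matrix $\pi(1_B)$ has at most one nonzero entry in each row and column. Also $\pi(1_B)\pi(1_C)=\pi(1_{BC})$, because the middle $t$'s cancel. So $\pi$ is a homomorphism into the algebra of matrices with finitely many nonzero entries in each row and column.

Let $E_{zy}$ denote the matrix units. We use three properties of $\pi$.

- **(P1)** $\pi(1_U)$ is the diagonal projection onto the coordinates in $U\cap O$. Since $X$ is Hausdorff, we can choose $U$ to keep one given coordinate and delete finitely many others.
- **(P2)** For $y,z\in O$ and $a\in kH$, there is $f\in A$ with $\pi(f)E_{yy}=aE_{zy}$. For $a\in H$, take $f=1_B$ with $t_zat_y^{-1}\in B$. The general case follows by linearity.
- **(P3)** If $O$ is discrete, then $\pi(A)$ contains every $aE_{zy}$. Indeed, it contains $E_{yy}$ by (P1), and (P2) applies.

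For a $kH$-module $W$, let $W^{(O)}$ be the space of finitely supported columns with entries in $W$. It is an $A$-module through $\pi$. Write $\iota_yw$ for the column with $w$ in position $y$ and zeros elsewhere. This is Steinberg's induced module in coordinates. The simplicity statement below is from [S1], and the endomorphism ring is noted in [CSW, §5.2].

**Lemma 2.** *Let $W$ be a simple $kH$-module with endomorphism ring $D$. Then $W^{(O)}$ is a simple $A$-module, and its endomorphism ring is $D$, acting coordinatewise.*

*Proof.* By (P1), a nonzero submodule contains some $\iota_yw\ne0$. By (P2), it then contains $\iota_z(aw)$ for all $z\in O$ and $a\in kH$, so it is everything.

Clearly $D$ commutes with $A$. Conversely, let $\phi$ be an endomorphism. The column $\phi(\iota_xw)$ is fixed by $1_U$ for every $U\ni x$. By (P1), it equals $\iota_x(dw)$ for an additive map $d\colon W\to W$. Applying (P2) gives
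$$\phi(\iota_z(aw))=\iota_z(a\,dw).$$
Taking $z=x$ shows that $d\in D$. Taking $a=1$ shows that $\phi$ is $d$ in every coordinate. ∎

## 4. Proof of Theorem B

**Lemma 3.** *If $A$ is GCR, then every orbit $O$ is discrete.*

*Proof.* Take $W=k$ with the trivial action of $H$. By Lemmas 1 and 2, some $f\in A$ has finite nonzero rank over $k$ on $k^{(O)}$. It acts by the scalar matrix
$$m_{zy}=\sum_{\gamma\colon y\to z}f(\gamma).$$
The image is spanned by finitely many finitely supported columns, so only finitely many rows of $m$ are nonzero. By (P1), we may replace $f$ by some $1_Uf$ and assume that exactly one row, say row $z$, is nonzero. Its entries are then the column sums:
$$m_{zy}=\sum_{s(\gamma)=y}f(\gamma)\qquad(y\in O).$$
For every $f\in A$ the right side is locally constant in $y$, because for $f=1_B$ it is the indicator of the clopen set $s(B)$. So the support of row $z$, which is finite and nonempty, is open in $O$. Hence $O$ has an isolated point and is discrete. ∎

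**Lemma 4.** *If every orbit is discrete, then every simple $A$-module $V$ is isomorphic to $W^{(O)}$ for some $x\in X$ and some simple $kG_x$-module $W$.*

Step 2 below is a sheaf-free form of an argument of Steinberg [S3, Theorem 7]. Step 3 is a matrix form of his argument for spectral modules [S1, Theorem 7.26]. Related induction results appear in [DEP].

*Proof.* Fix $0\ne v\in V$.

*Step 1: there is $x\in X$ such that $1_Uv\ne0$ for all $U\ni x$.*

Since $v\in Av$, we have $v=1_{U_0}v$ for some $U_0$. If there is no such $x$, compactness lets us partition $U_0$ into finitely many compact open sets, each contained in some $U$ with $1_Uv=0$. The indicator of each piece kills $v$, so $v=0$, a contradiction.

Define $O$, $H$ and $\pi$ using this point $x$.

*Step 2: $\ker\pi$ annihilates $V$.*

Otherwise $(\ker\pi)v'=V$ for some $v'\in V$, so $v=fv'$ with $\pi(f)=0$. Reading off row $x$ of $\pi(f)$ shows that $f$ vanishes on $r^{-1}(x)$.

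Write $f=\sum_i c_i1_{B_i}$. Choose $U\ni x$ that misses each closed set $r(B_i)$ not containing $x$, and lies inside each open set $r(B_i\cap B_j)$ containing $x$. In the sum
$$1_Uf=\sum_i c_i1_{UB_i},$$
the terms with $x\notin r(B_i)$ vanish. Group the other terms according to the unique arrow $\gamma\in B_i$ with range $x$. Within a group, $UB_i=U(B_i\cap B_j)=UB_j$, and the coefficients add up to $f(\gamma)=0$. Thus $1_Uf=0$, so $1_Uv=0$, contrary to Step 1.

*Step 3: the isomorphism.*

By Step 2, $V$ is a simple module over $R=\pi(A)$. Put $e=E_{xx}$. By (P3), $e\in R$ and $eRe=(kH)e\cong kH$. Since $e=\pi(1_U)$ for some $U\ni x$, Step 1 shows that $W=eV$ is nonzero. It is a simple $kH$-module, because $eRe\,w=eRw=eV$ for $0\ne w\in W$.

Define $W^{(O)}\to V$ by $\iota_yw\mapsto E_{yx}w$. This map is $A$-linear because
$$\pi(f)E_{yx}=\sum_z E_{zx}\cdot\bigl(\pi(f)_{zy}\,e\bigr).$$
It sends $\iota_xw$ to $w$, so it is nonzero. Both modules are simple, so it is an isomorphism. ∎

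**Proof of Theorem B.** Since CCR implies GCR, Lemma 3 shows that both sides of each equivalence force all orbits to be discrete. So assume that they are. By Lemmas 2 and 4, the simple $A$-modules are exactly the modules $W^{(O)}$ with $x\in X$ and $W$ simple over $kH=kG_x$. Ranks on $W$ and on $W^{(O)}$ are taken over the same division ring $D$.

(1) The element $aE_{xx}\in\pi(A)$ has the same rank on $W^{(O)}$ as $a$ has on $W$. Conversely, if $f$ has finite nonzero rank on $W^{(O)}$, then some entry of $\pi(f)$ is a nonzero operator on $W$, and its rank is at most that of $f$. So $A$ has an element of finite nonzero rank on $W^{(O)}$ if and only if $kH$ has one on $W$. Now apply Lemma 1.

(2) Every $f\in A$ equals $1_Uf$ for some $U$, and the image of $1_U$ is $W^{(U\cap O)}$. So every element of $A$ has finite rank on $W^{(O)}$ if and only if
$$\dim_DW<\infty\qquad\text{and}\qquad U\cap O\text{ is finite for every }U.$$
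The first condition says that every element of the unital ring $kH$ has finite rank on $W$. The second says that $O$ has no accumulation point in $X$, that is, $O$ is closed and discrete. Every orbit occurs, since we can take $W=k$. Now apply Lemma 1. ∎

For $W=k$, the rank count in (2) also appears in the proof of [CSW, Theorem 6.1].

## 5. Proof of Theorem A

Second countability enters only through the next lemma. It is a case of the Mackey–Glimm dichotomy; see [R] and [CSW, Proposition 5.2].

**Lemma 5.** *If $G$ is second countable, then $X/G$ is $T_0$ if and only if every orbit is discrete.*

*Proof.* For open $N\subseteq X$, the union $[N]=r(s^{-1}(N))$ of the orbits meeting $N$ is open. The $T_0$ property says that, of any two distinct orbits, some open invariant set contains exactly one.

Let $O\ne O'$ be orbits with $O$ discrete, and choose $U$ with $U\cap O=\{x\}$. If $O'$ misses $U$, then $[U]$ contains $O$ but not $O'$. Otherwise $[U\setminus\{x\}]$ contains $O'$ but not $O$.

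Conversely, assume $T_0$. Let $O$ be the orbit of $x$ and let $(U_n)$ be a countable neighbourhood base at $x$. The orbit is countable, since $s^{-1}(x)$ is discrete and second countable. If $y\in\overline O\setminus O$, then every open invariant set containing $y$ contains $x$. So some open invariant set contains $x$ but not $y$, and $y\notin[U_n]$ for some $n$. Hence
$$\overline O=\bigcup_{y\in O}\{y\}\ \cup\ \bigcup_n\bigl(\overline O\setminus[U_n]\bigr).$$
The space $\overline O$ is locally compact Hausdorff. By Baire's theorem, one of these countably many closed sets has nonempty interior in it. The sets $\overline O\setminus[U_n]$ miss the dense set $O$, so that set is a singleton. Thus $O$ has an isolated point and is discrete. ∎

The last lemma goes back essentially to Kaplansky; see [CSW, §4].

**Lemma 6.** *If a group $H$ has an abelian subgroup $H_0$ of finite index $n$, then $kH$ is CCR.*

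*Proof.* Every cyclic $kH$-module is generated by $n$ elements over the commutative ring $kH_0$. In particular, a simple $kH$-module $W$ is finitely generated over $kH_0$. So it has a $kH_0$-quotient $F=kH_0/\mathfrak m$, with $\mathfrak m$ a maximal ideal.

Suppose $W$ contains $m$ independent vectors over $D=\operatorname{End}_{kH}(W)$. By density, $W^m$ is a cyclic $kH$-module. Its quotient $F^m$ is therefore spanned by $n$ vectors over the field $F$, so $m\le n$. Thus $\dim_DW\le n$, and Lemma 1 applies. ∎

**Proof of Theorem A.** Part (1) is Theorem B(1) together with Lemma 5. The space $X/G$ is $T_1$ exactly when all orbits are closed. In that case it is $T_0$, so the orbits are also discrete by Lemma 5. Part (2) therefore follows from Theorem B(2). The last sentence is Lemma 6. ∎

## 6. Remarks

**Theorem A needs a countability hypothesis.** Consider the example following [CSW, Lemma 5.1]. The group $(\mathbb Z/2)^{\mathbb N}$, with the discrete topology, acts by translation on the Cantor set $(\mathbb Z/2)^{\mathbb N}$. The transformation groupoid has trivial isotropy and a one-point orbit space. Its only orbit is not discrete, so by Theorem B its algebra is not GCR.

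**Other coefficients.** Theorems A and B hold over any nonzero commutative unital ring $k$. The only change in the proofs is to replace the trivial module $k$ by $k/\mathfrak m$, for a maximal ideal $\mathfrak m$, and to read the sums in Lemma 3 modulo $\mathfrak m$.

## References

[BCGW] G. Boava, G. G. de Castro, D. Gonçalves and D. W. van Wyk, *Graded locally finite and just infinite Steinberg algebras*, arXiv:2607.06733.

[C] L. O. Clark, *CCR and GCR groupoid $C^*$-algebras*, Indiana Univ. Math. J. 56 (2007); arXiv:math/0511449.

[CSW] L. O. Clark, B. Steinberg and D. W. van Wyk, *GCR and CCR Steinberg algebras*, Canad. J. Math. 72 (2020); arXiv:1901.06056. Numbering follows the arXiv version.

[DEP] M. Dokuchaev, R. Exel and H. Pinedo, *Twisted Steinberg algebras, regular inclusions and induction*, preprint.

[J] N. Jacobson, *Structure of Rings*, Amer. Math. Soc. Colloq. Publ. 37, 1956.

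[K] I. Kaplansky, *CCR-rings*, Pacific J. Math. 137 (1989), 155–157.

[R] A. Ramsay, *The Mackey–Glimm dichotomy for foliations and other Polish groupoids*, J. Funct. Anal. 94 (1990), 358–374.

[S1] B. Steinberg, *A groupoid approach to discrete inverse semigroup algebras*, Adv. Math. 223 (2010), 689–727.

[S2] B. Steinberg, *Modules over étale groupoid algebras as sheaves*, J. Aust. Math. Soc. 97 (2014), 418–429.

[S3] B. Steinberg, *Ideals of étale groupoid algebras and Exel's Effros–Hahn conjecture*, arXiv:1810.10580.

[W1] D. W. van Wyk, *The orbit space of groupoids whose $C^*$-algebras are GCR*, arXiv:1709.02871.

[W2] D. W. van Wyk, *The orbit spaces of groupoids whose $C^*$-algebras are CCR*, arXiv:1806.05623.
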